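\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\phi}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Conical singularities of mean convex flows]{Conical singularities of mean convex anisotropic and crystalline curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singularities of a mean convex solution of the classical mean curvature flow are convex. We prove that this is false for anisotropic and crystalline flows in every dimension $N\ge3$. For an open and dense set of rotationally symmetric surface tensions and mobilities, a strictly mean convex set pinches in the shape of a double cone, and no tangent flow at the singular point is convex. The result covers smooth elliptic surface tensions arbitrarily $C^1$-close to the Euclidean one, with constant or natural mobility, and it extends to a class of crystalline ones. In the elliptic case the singularity is of type I, it arises from an open set of symmetric embedded spheres, and there is a mean convex self-shrinker asymptotic to a double cone. For $N\ge5$, conical pinching occurs even for the Euclidean surface tension, with an ellipsoidal mobility.

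\smallskip
\noindent 2020 Mathematics Subject Classification: 53E10, 35K93, 35B44, 35D40.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the singularities of sets $E(t)\subset\R^N$, $N\ge3$, which move according to
\begin{equation}\label{flow}
V=-\psi(\nu)\,\kappa_\p .
\end{equation}
Here $\nu$ is the outer unit normal and $V$ is the outer normal velocity. The norms $\p$ and $\psi$ are the \emph{surface tension} and the \emph{mobility}, and $\kappa_\p=\Div\nabla\p(\nu)$ is the anisotropic mean curvature. The surface tension is \emph{crystalline} when its Wulff shape $W^\p=\pa\p(0)$ is a polytope, and then $\kappa_\p$ has to be understood in a weak sense. The two usual mobilities are the constant one, $\psi=|\cdot|$, and the natural one, $\psi=\p$.

The Cauchy problem for \eqref{flow} is well understood. Chambolle, Morini, Novaga and Ponsiglione \cite{CMNP} constructed a unique level set flow for every pair of norms. They showed that it is the limit of the Almgren--Taylor--Wang scheme \cite{ATW} and that it depends continuously on $\p$ and $\psi$. For crystalline $\p$ there is also the viscosity theory of Giga and Po\v z\'ar; see the survey \cite{GP}. These solutions continue past singularities, and the next question is what the singularities look like.

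For the classical flow, $\p=\psi=|\cdot|$, the best answer is known for \emph{mean convex} sets, those whose mean curvature $H$ is positive. Huisken and Sinestrari \cite{HS} proved that for every $\eta>0$ the smallest principal curvature satisfies
\begin{equation}\label{HS}
\kappa_1\ge-\eta H-C_\eta .
\end{equation}
White \cite{White} proved that blow-up limits are convex; see also \cite{HK}. Mean convex self-shrinkers are spheres or cylinders \cite{Huisken,CM}, and in $\R^3$ the same holds for all nonflat properly embedded shrinkers of genus zero \cite{Brendle}. In particular a neck pinches like a cylinder, as it does for surfaces of rotation \cite{AAG}. The structure theory of mean convex flows, including surgery, is built on this convexity.

Part of the picture carries over to \eqref{flow}. Convex sets stay convex \cite{Andrews,BCCN}. Strict mean convexity is preserved, also for crystalline $\p$, and the time-integrated perimeters of the discrete flows then converge \cite{CN}. Elliptic regularization has recently been developed for the anisotropic flow \cite{ADMS}. Explicit crystalline evolutions in $\R^3$ display facet breaking \cite{BNP} and shrinkers of positive genus \cite{Pozar}. To our knowledge, however, it was not known whether the singularities of a mean convex solution of \eqref{flow} must be convex, even for smooth elliptic $\p$ close to the Euclidean norm.

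We show that they need not be, and that for rotationally symmetric surface tensions the failure is the rule. Write $x=(x',z)\in\R^{N-1}\times\R$ and let $\cN$ be the set of norms invariant under the orthogonal maps of $x'$, with the topology of uniform convergence on the unit sphere. In Theorem~\ref{main} we find an open dense set $\cO\subset\cN\times\cN$ with the following properties.
\begin{itemize}
\item[(i)] (Conical pinching): For every $(\p,\psi)\in\cO$ there is a bounded, strictly mean convex solution which, at some time $T$ and near the origin, lies between two double cones. No tangent flow at $(0,T)$ is convex.
\item[(ii)] (The usual mobilities): The surface tensions with $(\p,|\cdot|)\in\cO$ form an open dense subset of $\cN$, and so do those with $(\p,\p)\in\cO$. Both sets contain smooth elliptic norms arbitrarily $C^1$-close to $|\cdot|$.
\item[(iii)] (Smooth flows): If $\p,\psi$ are smooth and elliptic, conical pinching occurs for an open set of symmetric embedded spheres. It is the first singularity, it is of type I, and the analogue of \eqref{HS} fails.
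\item[(iv)] (Shrinkers): In the same case there is a complete embedded mean convex self-shrinker which is not convex and is asymptotic to a double cone.
\item[(v)] (Crystalline flows): Statement (i) remains true when the circular horizontal sections of the Wulff shapes are replaced by the homothetic copies of any symmetric convex body. This includes polytopes.
\end{itemize}
In Theorem~\ref{mobility} we show that for $N\ge5$ the surface tension need not be anisotropic at all. Statement (iii) holds for $V=-(|\nu'|^2+\theta\nu_N^2)^{1/2}H$ whenever $0<\theta<(N-4)/(N-2)$.

Let us describe the proof. We foliate the exterior of a double cone by the dilates of one hourglass-shaped surface. If the ratio between the speed of this surface and its support function does not increase away from the neck, then a solution which crosses the foliation monotonically keeps doing so. This is proved by a two-point maximum principle, and it is a variant of the Sturmian comparisons of \cite{Angenent,AAG}. It forces the neck to open at least like a cone at all scales, and mean convexity gives the opposite bound. The main point is then to find the hourglass. It exists as soon as the Wulff shape is close to one with a suitable conical facet next to its equator, and that facet may be arbitrarily small. The cone estimates do not involve the ellipticity of $\p$, so the stability theorem of \cite{CMNP} carries them over to nonsmooth norms.

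The symmetry assumptions are used throughout. We do not prove that the singularity survives perturbations which break the symmetry; see Remark~\ref{scope}.

The paper is organized as follows. Section~\ref{sec:prel} recalls the level set theory and defines conical pinches. In Section~\ref{sec:smooth} we prove that a smooth flow pinches conically when a suitable foliation is available. In Section~\ref{sec:profiles} we construct the foliations and the initial sets. Section~\ref{sec:general} treats general norms and contains the main theorems. An explicit example for the cubic anisotropy is given in Section~\ref{sec:remarks}.

\section{Mean convex flows and surfaces of revolution}\label{sec:prel}

\subsection{Preliminaries}
We write $\p^\circ$ for the polar norm and $W^\p(x,R)=x+RW^\p$. A norm is \emph{elliptic} if it is smooth away from the origin and its Hessian at $\nu$ is positive definite on $\nu^\perp$. A pair of norms is elliptic if both are. Elliptic norms are dense in $\cN$.

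We use the following results of \cite{CMNP}, with zero forcing. The numbering is that of the first arXiv version.
\begin{itemize}
\item[(A)] For all norms $\p,\psi$ and every uniformly continuous $u^0$ there is a unique level set solution $u$ of \eqref{flow}. It is the locally uniform limit of the functions obtained by moving each set $\{u^0\le s\}$ by the following scheme, as the time step $\Delta t$ tends to $0$. A closed set $E\neq\emptyset,\R^N$ is replaced by $\{v\le0\}$, where $v$ is the unique (Lipschitz) solution of
\begin{equation}\label{step}
-\Delta t\,\Div Z+v=d_E,\qquad Z\in\pa\p(\nabla v)\ \text{a.e.},
\end{equation}
and $d_E$ is the signed $\psi^\circ$-distance from $E$ \cite[Proposition 3.1, Theorem 5.7]{CMNP}.
\item[(B)] The map $u^0\mapsto u$ preserves order and commutes with the addition of constants, so it is a contraction in the uniform norm. If $\p_j\to\p$ and $\psi_j\to\psi$, the solutions with a given datum converge locally uniformly \cite[Theorem 5.9, Proposition 5.12]{CMNP}.
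\item[(C)] For elliptic pairs $u$ is the viscosity solution \cite[Lemma 2.9]{CMNP}. Hence its level sets agree with the classical evolutions as long as these exist \cite{Giga}.
\end{itemize}

For elliptic pairs we also use some standard facts on classical solutions. A smooth closed embedded hypersurface has a smooth evolution, which continues as long as its second fundamental form $A$ stays bounded. Where the solution is a graph with bounded gradient, the equation is uniformly parabolic and interior estimates of all orders hold \cite{Lieberman}. Finally, by invariance under time and space translations, $V$ and the functions $\nu\cdot e$, $e\in\R^N$, solve the linearized equation. This is a linear parabolic equation on $\pa E(t)$, and we call its solutions \emph{Jacobi fields}.

\subsection{Conical pinches}
For nonsmooth norms it is convenient to describe mean convex flows by their arrival time.

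\begin{definition}\label{def:pinch}
Let $\tau:\R^N\to[0,T]$ be Lipschitz with compact support. The sets $E(t)=\{\tau>t\}$, $0\le t<T$, form a \emph{mean convex flow} if the level set solution with datum $-\tau$ satisfies
\begin{equation}\label{arrival}
\max\{u(x,t),\,t-T\}=\min\{0,\,t-\tau(x)\}\qquad\text{in }\R^N\times[0,T).
\end{equation}
The flow has a \emph{conical pinch} at $(0,T)$ if there are $c,C,\delta>0$ such that, for $|x|<\delta$,
\begin{equation}\label{pinch}
\tau(x)=T\quad\text{if }|x'|\le c|z|,\qquad\quad \tau(x)\le T-c|x|^2\quad\text{if }|x'|\ge C|z| .
\end{equation}
\end{definition}

By \eqref{arrival}, $\{u(\cdot,t)<-s\}=E(s+t)$ and $\{u(\cdot,t)=-s\}=\{\tau=s+t\}$ for $0<s\le s+t<T$. Thus $E(s+\cdot)$ is the evolution of $E(s)$, and its level set is a graph over $x$, with no interior in space-time. The Lipschitz bound on $\tau$ says that the boundary recedes with a speed bounded from below. This is the weak form of $\kappa_\p\ge c>0$. By (C), a classical flow of bounded sets with $-V\ge c_0>0$ on $[0,T)$ is a mean convex flow, and its arrival time, truncated at $T$, is $1/c_0$-Lipschitz.

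\begin{remark}\label{blowup}
Assume \eqref{pinch}. Let $t<0$, $\mu_k\to0^+$, and let $K$ be a Kuratowski limit of the sets $\mu_k^{-1}E(T+\mu_k^2t)$. Then
\[
\{|x'|\le c|z|\}\subset K\subset\{|x'|\le C|z|\}\cup\{c|x|^2\le|t|\}.
\]
The convex hull of a double cone is $\R^N$, so $K$ is not convex. Hence no time slice of any tangent flow at $(0,T)$ is convex.
\end{remark}

\subsection{Surfaces of revolution}
Set $m=N-2\ge1$. Every norm in $\cN$ is even in the last variable. For $\p,\psi\in\cN$ we define the even convex functions
\[
F(p)=\p(e_1+pe_N),\qquad M(p)=\psi(e_1+pe_N),
\]
and we write $W^\p=\{|x'|\le P(z)\}$, with $P$ even and concave. Note that $M(p)\ge M(0)$ and $M(p)\ge c|p|$.

Suppose now that the pair is elliptic, and put
\[
\rho(p)=F(p)-pF'(p),\qquad n_*=mM(0)\rho(0).
\]
Then $F''>0$ and $\rho'=-pF''$. The function $\rho$ is even, positive, strictly decreasing on $[0,\infty)$, and $O(1/p)$ at infinity. Moreover $P(F'(p))=\rho(p)$ and $P'(F'(p))=-p$.

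On the boundary of $\{|x'|<r(z,t)\}$ we have $\nabla\p(\nu)=(\rho(r_z)x'/|x'|,-F'(r_z))$. Therefore \eqref{flow} becomes
\begin{equation}\label{graph}
r_t=-M(r_z)\,\kappa,\qquad \kappa=\frac{m\rho(r_z)}{r}-F''(r_z)\,r_{zz}.
\end{equation}
We will often use the identity
\begin{equation}\label{Q}
Q_z=r^m\kappa\,r_z,\qquad\text{where }Q:=r^m\rho(r_z).
\end{equation}

\section{Conical pinching of smooth flows}\label{sec:smooth}

In this section $(\p,\psi)\in\cN\times\cN$ is a fixed elliptic pair.

\subsection{Profiles and admissible initial sets}

\begin{definition}\label{def:profile}
A \emph{profile} is an even convex function $S\in C^2(\R)$ such that $S(0)=1$, $S''(0)>0$, $h(y):=S(y)-yS'(y)>0$, and
\[
n(y):=\frac{M(S')}{h}\Bigl(\frac{m\rho(S')}{S}-F''(S')S''\Bigr)
\]
is nonincreasing on $[0,\infty)$.
\end{definition}

For a profile, $n\le n(0)<n_*$. The quotient $S(y)/y$ decreases strictly to a limit $\beta>0$, the \emph{slope} of $S$, and
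\[
0\le S'\le\beta,\qquad \max\{1,\beta y\}\le S(y)\le1+\beta y\qquad\text{for }y\ge0 .
\]
The function $\ell\mapsto\ell S(z/\ell)$ has derivative $h(z/\ell)>0$ and maps $(0,\infty)$ onto $(\beta|z|,\infty)$. So where $r(z,t)>\beta|z|$ we may define the \emph{label} $\ell(z,t)$ by
\[
r=\ell\,S(z/\ell).
\]
It satisfies
\begin{equation}\label{label}
r-\beta|z|\le\ell\le r,\qquad r_z=S'(z/\ell)+h(z/\ell)\,\ell_z .
\end{equation}
At a point where $\ell_z=0$ we have $r_{zz}=S''/\ell+h\ell_{zz}$ and $r_t=h\ell_t$. Thus, for a solution of \eqref{graph},
\begin{equation}\label{labeleq}
(\ell^2)_t=2\ell\,M(S')F''(S')\,\ell_{zz}-2n(z/\ell)\qquad\text{wherever }\ell_z=0 .
\end{equation}

We call a set \emph{symmetric} if it is invariant under the orthogonal maps of $x'$ and under $z\mapsto-z$.

\begin{definition}\label{def:adm}
Let $E^0=\{|x'|<r^0(z)\}$ be a bounded symmetric set, whose boundary is a smooth sphere with $\nu\cdot x'>0$ off the axis. It is \emph{admissible} for the profile $S$ if there are $c_0,b>0$, $0<z_1<z_2$ and $0<R'<R$ such that:
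\begin{itemize}
\item[H1)] $\psi(\nu)\kappa_\p\ge c_0$ on $\pa E^0$;
\item[H2)] $W^\p(z_2e_N,R)\subset E^0$ and $(b+\beta z_1)e_1+z_1e_N\in W^\p(z_2e_N,R')$;
\item[H3)] on $[0,z_1]$ we have $r^0>\beta z$ and $\min\{\ell^0,b\}$ is nondecreasing, where $\ell^0$ is the label of $r^0$; on $[z_2,\infty)$ the function $\min\{r^0,b\}$ is nonincreasing;
\item[H4)] the neck radius $\e=r^0(0)$ satisfies
\[
\frac\e{c_0}<\frac{R^2-R'^2}{2(N-1)\max(\psi/\p)},\qquad 4\e^2+\frac{2n_*\e}{c_0}<b^2 .
\]
\end{itemize}
\end{definition}

Here and below, radius functions are extended by zero beyond the tips.

\subsection{The pinch}

\begin{proposition}\label{prop:pinch}
Let $E^0$ be admissible for a profile $S$ of slope $\beta$, and let $[0,T)$ be the maximal interval of existence of its smooth evolution. Then $E(t)=\{|x'|<r(z,t)\}$, $-V\ge c_0$, and $\e^2/(2n_*)\le T\le\e/c_0$. The curvature stays bounded up to time $T$ outside every neighborhood of the origin. The neck radius $\lambda(t)=r(0,t)$ tends to $0$ as $t\to T$, and
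\begin{gather}
\lambda(t)^2\le2n_*(T-t),\qquad \lambda(t)\,r_{zz}(0,t)\ge S''(0),\label{neck}\\
r(z,t)\ge\max\{\lambda(t),\beta|z|\}\qquad\text{for }|z|\le z_1 .\label{lower}
\end{gather}
Moreover, let $\beta_2>0$ and $K\in(1,2]$ satisfy $K^m\rho(\beta_2)\le\rho(0)$, and set $c_1=(K-1)/\beta_2$. Then $c_1\e<z_1$ and
\begin{equation}\label{upper}
r(z,t)\le2\bigl(\lambda(t)+z/c_1\bigr),\qquad r_z(z,t)\ge0\qquad\text{for }0\le z\le c_1\e .
\end{equation}
In particular the flow has a conical pinch at $(0,T)$, with constants depending only on $\beta,c_1,\e,n_*$.
\end{proposition}

\begin{proof}
\emph{Step 1.} (First properties) The sets $E(t)$ are symmetric by uniqueness. For every unit vector $e$, the Jacobi field $-V-c_0\,\nu\cdot e$ is nonnegative at time $0$, and so it remains nonnegative. Hence $-V\ge c_0$. The Jacobi field $\nu\cdot e_1$ vanishes on $\{x_1=0\}$ and remains positive on $\{x_1>0\}$. Therefore $E(t)=\{|x'|<r(z,t)\}$, where $r$ is even in $z$, is positive on an interval, and is nonincreasing in $t$.

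From $\lambda(t)\le\e-c_0t$ we get $T\le\e/c_0$. The Wulff shapes centered at $z_2e_N$ with squared radius $R^2-2(N-1)\max(\psi/\p)\,t$ are subsolutions. By H2) and H4), $W^\p(z_2e_N,R')\subset E(t)$ for all $t<T$, so that
\begin{equation}\label{lateral}
r\ge b+\beta z_1\qquad\text{on }[z_1,z_2]\times[0,T).
\end{equation}
Put $L(t)=b^2-2n_*t$. By H4), $L>4\e^2$ on $[0,T]$.

\smallskip
\noindent\emph{Step 2.} (Monotonicity near the neck) Let $t_1<T$ be such that $r>\beta z$ on $[0,z_1]\times[0,t_1]$. We claim that $w=\min\{\ell^2,L\}$ is nondecreasing in $z$ on this set. This holds at $t=0$ by H3). Also $w(z_1,t)=L(t)$, by \eqref{label} and \eqref{lateral}.

If the claim fails, then for small $\eta>0$ the function
\[
D(z,\zeta,t)=w(z,t)-w(\zeta,t)-\eta t,\qquad 0\le z\le\zeta\le z_1,\quad 0\le t\le t_1,
\]
has a positive maximum at some $(z,\zeta,t)$ with $t>0$. There $w(\zeta,t)<w(z,t)\le L(t)$. Hence $z<\zeta<z_1$, $w=\ell^2$ near $(\zeta,t)$, and $\zeta$ is a local minimum point of $\ell(\cdot,t)$. With $\bar n=n(\zeta/\ell(\zeta,t))$, \eqref{labeleq} gives
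\[
w_t(\zeta,t)\ge-2\bar n .
\]
Without changing the value of $D$, we may take for $z$ a maximum point of $\ell(\cdot,t)$ on $[0,\zeta]$. It is a local maximum point, also when $z=0$, because $\ell$ is even. Since $z<\zeta$ and $\ell(z,t)>\ell(\zeta,t)$, the monotonicity of $n$ and \eqref{labeleq} give
\[
(\ell^2)_t(z,t)\le-2n\bigl(z/\ell(z,t)\bigr)\le-2\bar n .
\]
We also have $L'=-2n_*\le-2\bar n$. Thus the left derivative of $w(z,\cdot)$ at $t$ is at most $-2\bar n$, and that of $D(z,\zeta,\cdot)$ is at most $-\eta$. This contradicts maximality and proves the claim.

Since $\ell(0,t)=\lambda(t)$ and $\lambda^2<L$, it follows that $\ell\ge\lambda$, that is,
\[
r\ge\lambda S(z/\lambda)>\beta z\qquad\text{on }[0,z_1]\times[0,t_1].
\]
By continuity this holds, together with the claim, for all $t<T$. This gives \eqref{lower} and the second inequality in \eqref{neck}. As $\ell_{zz}(0,t)\ge0$, \eqref{labeleq} also gives
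\begin{equation}\label{neckspeed}
(\lambda^2)'\ge-2n_* .
\end{equation}

\smallskip
\noindent\emph{Step 3.} (Monotonicity near the tip) We claim that $\hat w=\min\{r^2,L\}$ is nonincreasing in $z$ on $[z_2,\infty)$. This holds at $t=0$, and $\hat w(z_2,t)=L(t)$ by \eqref{lateral}. Consider a positive maximum of $\hat w(\zeta,t)-\hat w(z,t)-\eta t$ over $z_2\le z\le\zeta$ and $t\le t_1<T$. Then $z$ is an interior local minimum point of $r(\cdot,t)$ with $0<r^2<L$, and we may take for $\zeta$ a maximum point of $r(\cdot,t)$ on $[z,\infty)$. By \eqref{graph},
\[
(r^2)_t(z,t)\ge-2n_*\ge(r^2)_t(\zeta,t).
\]
Since $L'=-2n_*$, we reach a contradiction as in Step 2.

\smallskip
\noindent\emph{Step 4.} (The only singular point is the origin) Constants in this step may depend on the flow. We have $\kappa\ge c$ for some $c>0$, which we take so small that $c\,r\le(m+1)\rho(0)$ everywhere. By \eqref{Q}, the quantity $Q-c\,r^{m+1}/(m+1)$ increases with $r$ along each interval of monotonicity of $r(\cdot,t)$. It vanishes at the tips and it is nonnegative where $r_z=0$. Hence it is nonnegative everywhere, that is, $\rho(r_z)\ge c\,r/(m+1)$. As $\rho(p)=O(1/p)$, we obtain $|r\,r_z|\le C$.

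Consequently $r(\cdot,t)$ decreases uniformly to a continuous function $r(\cdot,T)$. By interior estimates, $r$ is smooth up to time $T$ wherever $r(\cdot,T)>0$. By \eqref{lower} and \eqref{lateral} this covers $0<z\le z_2$. It also covers $z=0$ if $\lambda(T^-)>0$.

It remains to treat the tip. By Step 3, on $[z_2,\infty)$ the function $r(\cdot,T)$ is first at least $\sqrt{L(T)}$ and then decreases to $0$. Choose $z_3>z_2$ with $0<r(z_3,T)<\sqrt{L(T)}$ and $r_z(z_3,T)<0$. For $t$ close to $T$, the Jacobi field $\nu_N$ is nonnegative on the cap $\pa E(t)\cap\{z\ge z_3\}$, and it is bounded below by a positive constant on the boundary of the cap. By the strong maximum principle it is positive on the whole cap at some time $t_2<T$. Choose $\Lambda$ such that $\Lambda\nu_N\ge1$ on the cap at time $t_2$, and on its boundary for $t\in[t_2,T)$. The Jacobi fields $\Lambda\nu_N-\nu\cdot e$, $|e|=1$, then stay nonnegative, so $\nu_N\ge1/\Lambda$. The cap is therefore a graph over $x'$ with bounded gradient, and its curvature is bounded up to time $T$.

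Since $T$ is a singular time, we conclude that $\lambda(T^-)=0$. Integrating \eqref{neckspeed} gives the first inequality in \eqref{neck}, and in particular $T\ge\e^2/(2n_*)$.

\smallskip
\noindent\emph{Step 5.} (The outer cone) By Step 2, the set $\{z\in[0,z_1]:\ell^2<L\}$ is an interval which contains $0$ but not $z_1$. On it $r_z\ge0$, by \eqref{label}. It contains all the points of $[0,z_1]$ at which $r\le2\e$. Hence $\{z\in[0,z_1]:r\le K\lambda\}$ is an interval $[0,\bar z]$, with $\bar z<z_1$ and $r(\bar z,t)=K\lambda$.

On $[0,\bar z]$, \eqref{Q} gives $Q\ge\rho(0)\lambda^m$. Thus $\rho(r_z)\ge\rho(0)K^{-m}\ge\rho(\beta_2)$, that is, $r_z\le\beta_2$. It follows that $\bar z\ge c_1\lambda$. In particular $c_1\e<z_1$, and
\[
r(z,t)\le K\lambda(t)\qquad\text{for }0\le z\le c_1\lambda(t).
\]
If $c_1\lambda(t)<z\le c_1\e$, choose $t'<t$ with $c_1\lambda(t')=z$. Then $r(z,t)\le r(z,t')\le Kz/c_1$. In both cases $r\le2\e$, so $r_z\ge0$. This proves \eqref{upper}.

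Finally, let $|z|\le c_1\e$. By \eqref{lower}, $\tau(x)=T$ if $|x'|\le\beta|z|$. If $|x'|\ge4|z|/c_1$ and $x\in E(t)$, then \eqref{upper} and \eqref{neck} give $|x'|^2\le16\lambda(t)^2\le32n_*(T-t)$. Together with the lower bound on $T$, this yields \eqref{pinch}.
\end{proof}

\subsection{The blow-up rate}

\begin{proposition}\label{prop:typeI}
For the flow of Proposition~\ref{prop:pinch} there are $c,C>0$ such that
\begin{equation}\label{typeI}
c\sqrt{T-t}\le\lambda(t)\le C\sqrt{T-t},\qquad |A|\le\frac{C}{|x|+\sqrt{T-t}},
\end{equation}
and on the neck $\pa E(t)\cap\{z=0\}$
\begin{equation}\label{nonconvex}
\kappa_1\le-\frac{c}{\sqrt{T-t}}\le-c^2\kappa_\p<0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\beta_2,K$ as in Proposition~\ref{prop:pinch}. On $[0,c_1\e]$ the functions $r$ and $Q$ are nondecreasing in $z$, and $\max\{\lambda,\beta z\}\le r\le C_0(\lambda+z)$.

We first bound the slope on this interval. If $z\le\lambda$, then $Q(z)\ge\rho(0)\lambda^m$ and $r\le2C_0\lambda$. If $z\ge\lambda$, the mean value theorem gives $z'\in(z/2,z)$ with $r_z(z')\le4C_0$. Then $Q(z)\ge Q(z')\ge(\beta z/2)^m\rho(4C_0)$, while $r(z)\le2C_0z$. In both cases $\rho(r_z)\ge c$. Hence
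\[
0\le r_z\le C,\qquad Q\ge c\,z^m\qquad\text{on }[0,c_1\e]\times[0,T).
\]

Choose $B$ with $cB^m\ge2\rho(0)$. Let $t_1$ be so close to $T$ that $\mu=\lambda(t_1)$ satisfies $B\mu\le c_1\e$. For $t\ge t_1$ we have $Q(B\mu,t)-Q(0,t)\ge\rho(0)\mu^m$. Using \eqref{graph}, \eqref{Q} and $M(p)\ge c|p|$, we find
\[
\frac{d}{dt}\int_0^{B\mu}r^{m+1}dz=-(m+1)\int_0^{B\mu}r^mM(r_z)\kappa\,dz\le-c\int_0^{B\mu}Q_z\,dz\le-c\,\mu^m .
\]
At time $t_1$ the integral of $r^{m+1}$ is at most $C\mu^{m+2}$. So $T-t_1\le C\mu^2$, and with \eqref{neck} this proves the bounds on $\lambda$.

Now let $(z,t)$ be close to $(0,T)$ and set $s=|z|+\sqrt{T-t}$. In a backward parabolic cylinder of size $cs$ at $(z,t)$, the function $r$ is comparable to $s$ and $r_z$ is bounded. The rescaled interior estimates for \eqref{graph} give $|A|\le C/s$. Away from $(0,T)$ the curvature is bounded, so \eqref{typeI} follows. On the neck, $\kappa_1=-r_{zz}\le-S''(0)/\lambda$ and $0<\kappa_\p<m\rho(0)/\lambda$. This gives \eqref{nonconvex} for small $c$.
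\end{proof}

\section{Construction of profiles and initial sets}\label{sec:profiles}

\subsection{Wulff shapes with a conical facet}
For $\sigma\in(0,1]$ let
\[
g(\sigma)=\sigma\Bigl(\frac{m+1}{\sigma}-m\Bigr)^{\frac1{m+1}} .
\]
This function is smooth, with $g(1)=1$ and $g'(1)=0$.

\begin{definition}\label{def:model}
A pair $(\p,\psi)\in\cN\times\cN$ is a \emph{model pair} if there is $p_0>0$ such that $F$ is equal to a constant $\rho_0$ on $[0,p_0]$, the right derivative $\xi_1=F'(p_0^+)$ is positive, and $\rho_1=\rho_0-p_0\xi_1$ satisfies
\begin{equation}\label{model}
0<\rho_1<\rho_0\,g\bigl(M(0)/M(p_0)\bigr).
\end{equation}
\end{definition}

In this case $P(\xi)=\rho_0-p_0|\xi|$ for $|\xi|\le\xi_1$. That is, $W^\p$ has an edge along its equator, and on each side of it a conical facet whose radius goes from $\rho_0$ down to $\rho_1$. If $\psi=\p$, the upper bound in \eqref{model} is automatic.

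\begin{lemma}\label{lem:dense}
Let $\psi\in\cN$ be of class $C^1$ away from the origin. The set of $\p$ such that both $(\p,\psi)$ and $(\p,\p)$ are model pairs is dense in $\cN$.
\end{lemma}

\begin{proof}
Let $\p_0\in\cN$ be elliptic, with functions $F_0,P_0$, and put $\rho_0=F_0(0)$, $a=F_0''(0)$. Then $P_0(\xi)=\rho_0-\xi^2/(2a)+o(\xi^2)$. For small $p_0>0$ define $\p$ by
\[
W^\p=W^{\p_0}\cap\{|x'|+p_0|z|\le\rho_0\}.
\]
We have $F=\rho_0$ on $[0,p_0]$, $\xi_1=(2a+o(1))p_0$, and $\p\to\p_0$ as $p_0\to0$. Thus $\rho_0-\rho_1=(2a+o(1))p_0^2$. On the other hand $M'(0)=0$, so $1-g(M(0)/M(p_0))=o(p_0^2)$. Hence \eqref{model} holds for small $p_0$.
\end{proof}

For an elliptic pair and $n_0\in[0,n_*)$, consider the equation of self-similar solutions,
\begin{equation}\label{ode}
\bigl(F'(S')\bigr)'=\frac{m\rho(S')}{S}-n_0\,\frac{S-yS'}{M(S')},\qquad S(0)=1,\quad S'(0)=0 .
\end{equation}
Its solution is even and has $S''(0)>0$. The key fact is that, near a model pair, it reaches an inflection point.

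\begin{lemma}\label{lem:profile}
Let $(\p,\psi)$ be a model pair. There is $n_0>0$ with the following property. If the elliptic pairs $(\p_j,\psi_j)$ converge to $(\p,\psi)$, then for large $j$ the solution $S_j$ of \eqref{ode} satisfies $S_j''>0$ on some interval $[0,y_j)$ and $S_j''(y_j)=0$. The sequence $y_j$ is bounded, $S_j'(y_j)\to p_0$, and $S_j(y_j)-y_jS_j'(y_j)\to1$.
\end{lemma}

\begin{proof}
Choose $\sigma<M(0)/M(p_0)$ with $\rho_0g(\sigma)>\rho_1$. Set $\kappa_0=\sigma m\rho_0$ and $n_0=\kappa_0M(p_0)$, so that $n_0<m\rho_0M(0)$.

We first solve the limit problem
\begin{equation}\label{limitode}
\xi'=\frac{m(\rho_0-p_0\xi)}{s}-\kappa_0,\qquad s=1+p_0y,\qquad \xi(0)=0 .
\end{equation}
The function $s^m(\rho_0-p_0\xi)$ has derivative $\kappa_0s^m$ with respect to $s$. It follows that
\[
\xi'=\Bigl(m\rho_0-\frac{m\kappa_0}{m+1}\Bigr)s^{-m-1}-\frac{\kappa_0}{m+1}.
\]
Thus $\xi'$ is strictly decreasing, and it vanishes at the point $y_*>0$ where $s^{m+1}=(m+1)/\sigma-m$. At this point $\rho_0-p_0\xi=\kappa_0s/m=\rho_0g(\sigma)>\rho_1$. Hence $\max\xi=\xi(y_*)<\xi_1$. Fix $\bar\xi\in(\xi(y_*),\xi_1)$.

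Let $\xi^j=F_j'(S_j')$ and $h_j=S_j-yS_j'$. Then
\[
S_j'=-P_j'(\xi^j),\qquad (\xi^j)'=\frac{mP_j(\xi^j)}{S_j}-\frac{n_0h_j}{M_j(S_j')} .
\]
Let $[0,y_j)$ be the largest subinterval of $[0,y_*+1)$ on which $(\xi^j)'>0$ and $\xi^j<\bar\xi$. The concave functions $P_j$ converge to $P$. Therefore $-P_j'\to p_0$ locally uniformly in $(0,\xi_1)$, and $0\le-P_j'\le p_0+o(1)$ on $[0,\bar\xi]$. In particular $S_j$ and $\xi^j$ are uniformly Lipschitz on $[0,y_j]$, and $S_j$ extends as a solution beyond $y_j$.

On $[0,y_j]$ the function $S_j$ is convex, so $h_j\le1$ and
\[
(\xi^j)'\ge\frac{mP_j(\xi^j)}{S_j}-\frac{n_0}{M_j(0)}.
\]
Since $n_0<m\rho_0M(0)$, there are $y_0,c>0$, independent of large $j$, such that $y_j\ge y_0$ and $(\xi^j)'\ge c$ on $[0,y_0]$. Consequently $S_j'\to p_0$ uniformly on $[\delta,y_j]$ for each $\delta>0$. It follows that $S_j-(1+p_0y)\to0$ and $h_j\to1$ uniformly on $[0,y_j]$. Passing to the limit in the integrated equation, we see that $\xi^j-\xi\to0$ uniformly on $[0,y_j]$, where $\xi$ solves \eqref{limitode}.

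Now $\xi<\bar\xi$, and $\xi$ is strictly decreasing after $y_*$, whereas $\xi^j$ is increasing. So for large $j$ we have $\xi^j(y_j)<\bar\xi$ and $y_j<y_*+1$. This means that $(\xi^j)'(y_j)=0$.
\end{proof}

Continue $S_j$ beyond $\pm y_j$ by its tangent lines. The resulting function $S$ is of class $C^2$, even and convex, and $h\ge h_j(y_j)>0$. We have $n=n_0$ on $[0,y_j]$. Beyond $y_j$, the function $n$ is a positive constant times $1/S$, so it decreases. Thus $S$ is a profile, with slope $\beta=S_j'(y_j)$.

\subsection{Initial sets}

\begin{lemma}\label{lem:data}
Every model pair has an open neighborhood $\cU$ in $\cN\times\cN$ with the following property. Each elliptic pair in $\cU$ has a profile, obtained from \eqref{ode} as above, and a family of admissible initial sets which is nonempty and $C^2$-open among smooth symmetric sets. These initial sets lie in a fixed ball, and the numbers $c_0,\beta,c_1,\e,n_*$ of Proposition~\ref{prop:pinch} lie between positive constants depending only on $\cU$.
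\end{lemma}

\begin{proof}
Since $\rho_1>0$, we can fix $\beta_2>p_0$ with $F(\beta_2)-\beta_2F'(\beta_2^+)>0$ for the model pair. From now on $F,\rho,M$ refer to an elliptic pair in a small neighborhood $\cU$, and $c,C$ denote positive constants depending only on $\cU$. By the convergence of the derivatives of convex functions,
\[
c\le\rho_2:=\rho(\beta_2)\le(1-c)\rho(0).
\]
So $K$ and $c_1$ can be chosen uniformly. By Lemma~\ref{lem:profile} there is a profile $S$ of slope $\beta\in[c,\beta_2-c]$, which is affine beyond a point $\bar y\le C$ and has $h\ge1/2$. Put $\xi_2=F'(\beta_2)$.

\smallskip
\noindent\emph{Step 1.} (The neck) Let $f=S$ on $[0,\bar y]$. Continue $f$ by solving
\[
\bigl(F'(f')\bigr)'=\chi\,\frac{m\rho(f')}{2f},\qquad \chi=\min\bigl\{1,\ y-\bar y,\ \sqrt{\xi_2-F'(f')}\bigr\},
\]
until $f'=\beta_2$. Since $\rho(f')\ge\rho_2$, $f\le1+\beta_2y$ and $\xi_2\le C$, this happens at a point $\hat y\le C$. Beyond $\hat y$ let $f$ be affine, $f=h_2+\beta_2y$, with $|h_2|\le C$. The even extension of $f$ is convex and of class $C^2$. Its curvature $\kappa$, given by \eqref{graph}, is at least $c/f$. Moreover $f'\ge\beta$ beyond $\bar y$. By \eqref{label}, the label of $\e f(z/\e)$ is nondecreasing for $z\ge0$.

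\smallskip
\noindent\emph{Step 2.} (The cap) Let $\e$ be small and $z_2=(F(\beta_2)-\e h_2)/\beta_2$. The Wulff shape $W^\p(z_2e_N,1)$ is tangent to the cone $|x'|=\e h_2+\beta_2z$ along the sphere of radius $\rho_2$ at height
\[
z_0=z_2-\xi_2=(\rho_2-\e h_2)/\beta_2>\e\hat y .
\]
Let $r^0$ be the even function equal to $\e f(z/\e)$ on $[0,z_0]$ and to $P(z-z_2)$ beyond $z_0$. The set $\{|x'|\le r^0\}$ contains $W^\p(z_2e_N,1)$. Its curvature is at least $c/r^0$ on $[0,z_0)$, and it is equal to $N-1$ on the cap. So H1) holds away from $\pm z_0$, with $c_0$ independent of $\e$.

For $\delta>0$ put $R=1-\delta/2$, $R'=1-\delta$ and $z_1=z_0+\delta\xi_2<z_2$. The Wulff shape $W^\p(z_2e_N,R')$ has radius $(1-\delta)\rho_2$ at height $z_1$, and
\[
(1-\delta)\rho_2-\beta z_1\ge\rho_2(1-\beta/\beta_2)-C(\delta+\e).
\]
We can therefore fix $\delta$ and $b$, depending only on $\cU$, such that the left-hand side is at least $2b$ for all small $\e$. This gives H2). On $[z_0,z_1]$ we have $r^0\ge\rho_2$, hence $\ell^0\ge2b$. On $[z_2,\infty)$ the function $r^0$ is nonincreasing. Thus H3) holds. Finally we fix $\e$, depending only on $\cU$, so small that H4) holds with room to spare.

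\smallskip
\noindent\emph{Step 3.} (Smoothing and openness) The perturbations in this step may be as small as we like, depending on the pair. Near $z_0$ the function $r^0$ is concave. We replace it there by a concave $C^2$ function which is $C^1$-close to it. Then $\kappa\ge m\rho(r^0_z)/r^0\ge c$ near $z_0$.

By \eqref{label}, the inequality $\ell_z\ge0$ reads $r_z\ge\Pi(z/r)$, where $\Pi$ is defined by $\Pi(y/S(y))=S'(y)$. The function $\Pi$ is $C^1$, nondecreasing, and positive on $(0,1/\beta)$, with $\Pi'(0)=S''(0)>0$. Replace $r^0(z)$ by $r^0((1+\eta)z)$, with $\eta>0$ small. On a compact interval starting at $0$ and containing $\{z\le z_1:\ell^0\le 3b/2\}$ we now have
\[
r^0_z\ge(1+\eta)\,\Pi(z/r^0).
\]
Hence $r_z\ge\Pi(z/r)$ on this interval for every even function $r$ which is $C^2$-close to $r^0$. The remaining requirements are also stable under $C^2$-small perturbations, after halving $c_0$. Indeed the cap is strictly convex, and $\nu_N$ is strictly positive on the part of it where $r^0\le3b/2$. So all smooth symmetric sets which are $C^2$-close to this one are admissible.
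\end{proof}

\subsection{A conical self-shrinker}

\begin{proposition}\label{prop:shrinker}
For every elliptic pair in $\cU$ there is $n_0>0$ such that the solution $S$ of \eqref{ode} is global, $S''>0$, $S-yS'>0$, and $S(y)-\beta|y|\to0$ as $|y|\to\infty$ for some $\beta>0$. The sets
\[
\bigl\{|x'|<\lambda S(z/\lambda)\bigr\},\qquad\lambda=\sqrt{-2n_0t},\quad t<0,
\]
solve \eqref{flow} and have $\kappa_\p>0$.
\end{proposition}

\begin{proof}
Let $k$ denote the right-hand side of \eqref{ode} and $h=S-yS'$. Both are positive at $y=0$, and they cannot vanish at the same point. Let $I$ be the set of $n_0\in[0,n_*)$ for which $k$ vanishes first, and let $J$ be the set for which $h$ vanishes first. At the first zero of $k$ we have $S''=h'=0$, so $k'=-m\rho(S')S'/S^2<0$. If $h$ vanishes first, then $h'=-yS''<0$ at its first zero. Thus $I$ and $J$ are disjoint and relatively open. By Lemma~\ref{lem:profile}, $I\neq\emptyset$.

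Suppose $n_0\notin I\cup J$, so that $k,h>0$ on the maximal interval of existence. Then $S'<S/y$, and $S/y$ is decreasing. So $S'$ is bounded, the solution is global, and $S\to\infty$. This is impossible for $n_0=0$, since in that case $S^m\rho(S')$ is constant by \eqref{Q}. As $0\notin I$, we conclude that $0\in J$.

By connectedness there is $n_0>0$ outside $I\cup J$. For this value, $k>0$ gives $h\le C/S\to0$. With $\beta=\lim_{y\to\infty}S/y$ we have $0<S-\beta y\le h$ for $y>0$. The last assertion follows from \eqref{graph}, because $M(S')\kappa=n_0h$.
\end{proof}

\subsection{Hyperboloids}
In dimension $N\ge5$ there is a second source of profiles, which needs no facet.

\begin{lemma}\label{lem:hyp}
Let $(\p,\psi)\in\cN\times\cN$ be elliptic. Put $a=F''(0)/F(0)$ and $\theta=M''(0)/M(0)$, and assume that
\begin{equation}\label{hypcond}
(N-2)(a-\theta)>2a .
\end{equation}
Then for small $\beta>0$ the function $S=\sqrt{1+\beta^2y^2}$ is a profile. It has a family of admissible initial sets which is nonempty and $C^2$-open among smooth symmetric sets.
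\end{lemma}

\begin{proof}
With $p=S'$ we have $h=1/S$ and $S''=(\beta^2-p^2)/S$. Hence
\[
n=M(p)\bigl[m\rho(p)-F''(p)(\beta^2-p^2)\bigr].
\]
This is a smooth function of $(p^2,\beta^2)$. Its derivative with respect to $p^2$ at the origin is
\[
M(0)F(0)\bigl[a-m(a-\theta)/2\bigr]<0 .
\]
So $n$ is decreasing on $[0,\infty)$ for small $\beta$.

Let $\beta_2=2\beta$. For small $\beta$, the function $r^0=\sqrt{\e^2+\beta_2^2z^2}$ has curvature at least $c/r^0$, with $c$ independent of $\e$. Its label $(\e^2+3\beta^2z^2)^{1/2}$ is increasing for $z\ge0$. Define $z_0,z_2$ as in Step 2 of Lemma~\ref{lem:data}, with $h_2=0$. On $[z_0/4,z_0/2]$, join $r^0$ to the line $\beta_2z$ by a fixed cut-off function. This is a perturbation of order $\e^2$ in $C^2$. For small $\e$ it preserves the lower bound on the curvature and the inequality $r^0_z>\beta$ on that interval. Steps 2 and 3 of Lemma~\ref{lem:data} now apply without change.
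\end{proof}

\section{The case of general norms and the main results}\label{sec:general}

\subsection{Wulff shapes with homothetic sections}
Let $\gamma$ be any norm on $\R^{N-1}$. For $\p\in\cN$, and for a function $f$ invariant under the orthogonal maps of $x'$, set
\[
\p^\gamma(\nu)=\p\bigl(\gamma(\nu')e_1+\nu_Ne_N\bigr),\qquad f_\gamma(x)=f\bigl(\gamma^\circ(x')e_1+ze_N\bigr).
\]
Then $\p^\gamma$ is a norm, its polar is $(\p^\circ)_\gamma$, and its Wulff shape is $\{\gamma^\circ(x')\le P(z)\}$. For an invariant set $E$, let $E_\gamma$ be the set with characteristic function $(\chi_E)_\gamma$.

\begin{lemma}\label{lem:gamma}
Let $\p,\psi\in\cN$, and let $u$ be the level set solution with an invariant datum $u^0$. Then $u_\gamma$ is the level set solution for $(\p^\gamma,\psi^\gamma)$ with datum $u^0_\gamma$.
\end{lemma}

\begin{proof}
By (A), it suffices to show that one step of the scheme commutes with $E\mapsto E_\gamma$. We have $\gamma^\circ(x'-y')\ge|\gamma^\circ(x')-\gamma^\circ(y')|$, with equality when $x'$ and $y'$ lie on one ray. Hence the signed $(\psi^\gamma)^\circ$-distance from $E_\gamma$ is $(d_E)_\gamma$.

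Let $(v,Z)$ solve \eqref{step}. By uniqueness $v$ is invariant, and we regard it as a function of $(r,z)$. After averaging over the orthogonal group, we may assume $Z=(Z_r\,x'/|x'|,Z_N)$, where $Z_r,Z_N$ are functions of $(r,z)$. Define
\[
Z^\gamma=\bigl(Z_r\,x'/\gamma^\circ(x'),\,Z_N\bigr),
\]
with the coefficients evaluated at $r=\gamma^\circ(x')$. Then $(\p^\gamma)^\circ(Z^\gamma)\le1$. Since $x'\cdot\nabla\gamma^\circ=\gamma^\circ$ and $\gamma(\nabla\gamma^\circ)=1$ a.e.,
\[
Z^\gamma\cdot\nabla v_\gamma=Z_rv_r+Z_Nv_z=\p^\gamma(\nabla v_\gamma)\qquad\text{a.e.}
\]
Thus $Z^\gamma\in\pa\p^\gamma(\nabla v_\gamma)$.

Use polar coordinates $x'=r\omega$, $\gamma^\circ(\omega)=1$, in which $dx'=r^m\,dr\,d\mu(\omega)$. Given a test function $\zeta$, let $\bar\zeta(r,z)=\int\zeta(r\omega,z)\,d\mu(\omega)$. Then
\[
\int\Bigl(\Delta t\,Z^\gamma\cdot\nabla\zeta+(v-d_E)_\gamma\,\zeta\Bigr)dx=\iint\Bigl(\Delta t\,(Z_r\bar\zeta_r+Z_N\bar\zeta_z)+(v-d_E)\bar\zeta\Bigr)r^m\,dr\,dz .
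\]
The right-hand side vanishes, as we see by testing \eqref{step} with the Lipschitz function $\bar\zeta(|x'|,z)$. So $(v_\gamma,Z^\gamma)$ solves \eqref{step} for $E_\gamma$.
\end{proof}

\subsection{Conical pinching by approximation}
Let $\cO$ be the union, over all model pairs, of the neighborhoods $\cU$ of Lemma~\ref{lem:data}.

\begin{theorem}\label{main}
Let $N\ge3$. The set $\cO$ is open and dense in $\cN\times\cN$. The set $\{\p:(\p,\p)\in\cO\}$ is open and dense in $\cN$, and so is $\{\p:(\p,\psi)\in\cO\}$ for every $\psi\in\cN$ of class $C^1$ away from the origin. For each $(\p,\psi)\in\cO$ the following hold.
\begin{itemize}
\item[(i)] {\rm (Conical pinching)} For every norm $\gamma$ on $\R^{N-1}$, the equation \eqref{flow} with surface tension $\p^\gamma$ and mobility $\psi^\gamma$ has a mean convex flow with a conical pinch. No time slice of any tangent flow at the pinch is convex.
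\item[(ii)] {\rm (Smooth flows)} If the pair is elliptic, there is a nonempty family of smooth embedded spheres with $\kappa_\p>0$, which is $C^2$-open among symmetric ones, whose evolutions have a conical pinch at their first singular time. The origin is the only singular point at that time, and \eqref{typeI} and \eqref{nonconvex} hold.
\item[(iii)] {\rm (Shrinkers)} If the pair is elliptic, \eqref{flow} has a complete embedded self-shrinker with $\kappa_\p>0$ and $\kappa_1<0$ everywhere, which is asymptotic to a double cone.
\end{itemize}
\end{theorem}

\begin{proof}
The set $\cO$ is open, and it contains all model pairs. The density statements follow from Lemma~\ref{lem:dense} and the density of elliptic norms. Part (ii) follows from Lemma~\ref{lem:data} and Propositions~\ref{prop:pinch} and~\ref{prop:typeI}. Part (iii) is Proposition~\ref{prop:shrinker}.

To prove (i), let $(\p,\psi)$ belong to one of the neighborhoods $\cU$, and choose elliptic pairs $(\p_j,\psi_j)\in\cU$ converging to it. Lemma~\ref{lem:data} and Proposition~\ref{prop:pinch} provide mean convex flows with arrival times $\tau_j:\R^N\to[0,T_j]$. These functions are uniformly Lipschitz and are supported in a fixed ball. They satisfy \eqref{pinch} with constants independent of $j$, and $T_j$ lies between two positive constants.

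Along a subsequence, $T_j\to T>0$ and $\tau_j\to\tau$ uniformly. The limit $\tau$ is Lipschitz, has compact support, and satisfies \eqref{pinch}. Let $u_j$ be the level set solution for $(\p_j,\psi_j)$ with datum $-\tau_j$, and $u$ the one for $(\p,\psi)$ with datum $-\tau$. By (B), $u_j\to u$ locally uniformly. Hence \eqref{arrival} passes to the limit, and $\tau$ defines a mean convex flow with a conical pinch.

By Lemma~\ref{lem:gamma}, $\tau_\gamma$ satisfies \eqref{arrival} for $(\p^\gamma,\psi^\gamma)$. It also satisfies \eqref{pinch}, with other constants, because $\gamma^\circ$ is equivalent to the Euclidean norm. The assertion on tangent flows is Remark~\ref{blowup}.
\end{proof}

\begin{corollary}\label{cor}
Let $N\ge3$.
\begin{itemize}
\item[(a)] There are elliptic norms $\p$, arbitrarily close to $|\cdot|$ in $C^1(\mathbb S^{N-1})$, for which {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main} hold for both laws $V=-\kappa_\p$ and $V=-\p(\nu)\kappa_\p$. In particular, no estimate of the form $\kappa_1\ge-\eta\kappa_\p-C_\eta$ with $\eta$ arbitrarily small holds for their mean convex solutions.
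\item[(b)] Let $\p$ be crystalline, with Wulff shape $\{\gamma^\circ(x')\le P(z)\}$. Assume that $P$ has a strict maximum at $0$ and that the Wulff shape is not a bipyramid over this widest section. Then $V=-\p(\nu)\kappa_\p$ has a mean convex flow with a conical pinch.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), the two open dense sets of surface tensions have an open dense intersection. It contains elliptic norms converging uniformly to $|\cdot|$, and by convexity they converge in $C^1$. The last assertion follows from \eqref{nonconvex}.

For (b), $P(\xi)=\rho_0-p_0|\xi|$ on a maximal interval $|\xi|\le\xi_1$, with $p_0>0$ and $P(\xi_1)>0$. So the norm in $\cN$ associated with $P$ forms a model pair with itself, and Theorem~\ref{main}(i) applies.
\end{proof}

An example for (b) is the Wulff shape $\{|x_1|+|x_2|+|x_3|\le1,\ |x_3|\le1/2\}$ in $\R^3$.

\begin{theorem}\label{mobility}
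The conclusion of Theorem~\ref{main}{\rm(ii)} holds for every elliptic pair in $\cN\times\cN$ satisfying \eqref{hypcond}. In particular, if $N\ge5$ and $0<\theta<(N-4)/(N-2)$, it holds for the flow
\[
V=-\bigl(|\nu'|^2+\theta\nu_N^2\bigr)^{1/2}H .
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:hyp} with Propositions~\ref{prop:pinch} and~\ref{prop:typeI}. In the example, $F=\sqrt{1+p^2}$ and $M=\sqrt{1+\theta p^2}$. So $a=1$, and \eqref{hypcond} reads $\theta<(N-4)/(N-2)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[The cube]
The cubic Wulff shape is not covered by Corollary~\ref{cor}(b), but it has nonconvex mean convex singularities of another kind. The following elementary example is in the spirit of \cite{BNP,Pozar} and may be familiar to specialists.

Let $\p=\psi$ be the $\ell^1$ norm, and let $X_1\ge X_2$ be the two largest of the numbers $|x_i|$. Given $l_0\ge0$, define for $t\le T$
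\[
s(t)=\sqrt{2(N-2)(T-t)},\qquad l(t)=l_0+\frac{N-1}{N-2}\,s(t),\qquad E(t)=\{X_1\le l(t),\ X_2\le s(t)\},
\]
and let $E(t)=\emptyset$ for $t>T$. This is a cross with $2N$ arms. Its signed $\ell^\infty$-distance function is $d=\max\{X_1-l,\,X_2-s\}$.

Let $Z_i$ be the projection of $x_i/(s+d)$ onto $[-1,1]$. The field $Z$ belongs to $\pa\p(\nabla d)$ a.e., and it is locally Lipschitz off the coordinate axes. It is bounded, so its divergence has no singular part. Almost everywhere,
\[
\Div Z=\frac{k}{s+d},\qquad\pa_td=\frac ks,
\]
where $k=N-2$ if $d=X_2-s$, and $k=N-1$ if $d=X_1-l$. Hence $\pa_td\ge\Div Z$ outside $E(t)$, and $\pa_td\le\Div Z$ inside. So $E$ is a solution in the sense of \cite[Definition 2.2]{CMNP}. It is the only one, by comparison with its parabolic dilates \cite[Theorem 2.7]{CMNP}.

For $l_0=0$ this is a compact, mean convex, nonconvex self-shrinker. For $l_0>0$ the set collapses onto $N$ orthogonal segments, and the tangent flow at the origin is the union of $N$ orthogonal cylinders.
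\end{remark}

\begin{remark}[What is not proved]\label{scope}
The density statements of Theorem~\ref{main} are relative to $\cN$, and the openness of the initial data is relative to symmetric sets. The two-point argument is one-dimensional, and it says nothing about perturbations which tilt the neck. Thus a convexity theorem for all mean convex solutions of \eqref{flow} is ruled out, but it remains possible that the singularities arising from generic initial data are convex. We have also not shown that the tangent flows in Theorem~\ref{main}(ii) are self-similar.
\end{remark}

\end{document}
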